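\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\noi}{\noindent}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem*{fulger}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
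\numberwithin{equation}{section}

\title[Seshadri's criterion in higher codimension]{The failure of Seshadri's criterion in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Seshadri's criterion asserts that a divisor is ample as soon as its degree on every curve is at least a fixed positive multiple of the multiplicities of that curve. In view of Kleiman's theorem, this is a test for membership in the interior of the nef cone, and in that form it makes sense in any codimension. The test is known to be valid for curve classes as well as for divisors, and Fulger \cite{Ful} conjectured that it is valid in general. We show here that it fails in every remaining codimension, already for effective cycles on a power of an elliptic curve. Nor is the failure exceptional: on suitable abelian varieties, almost every class on the boundary of the nef cone is a counterexample.

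To be more precise, consider a smooth projective variety $X$ of dimension $n$ over an algebraically closed field. We write $N^k(X)$ for the space of real cycles of codimension $k$ modulo numerical equivalence, and
\[ \Nef^k(X) \ \subseteq \ N^k(X) \]
for the cone of classes having nonnegative degree on all subvarieties of dimension $k$. The \emph{Seshadri constant} of a nef class $\alpha$ at a point $x\in X$ is
\[ \eps(\alpha;x) \ = \ \inf_{Z\ni x}\ \frac{\alpha\cdot Z}{\mult_x Z}, \]
where $Z$ runs over the $k$-dimensional subvarieties through $x$. For $\alpha$ in the interior of $\Nef^k(X)$ these numbers are bounded away from zero \cite[Lemma 8.11]{Ful}. At issue is the converse.

\begin{fulger}[{\cite[Conjecture 8.14]{Ful}}]
If $\alpha\in\Nef^k(X)$ and $\inf_{x\in X}\eps(\alpha;x)>0$, then $\alpha$ lies in the interior of $\Nef^k(X)$.
\end{fulger}

\noi The case $k=1$ is Seshadri's theorem \cite[Theorem 1.4.13]{PAG}. The case $k=n-1$ was established by Fulger \cite[Theorem A]{Ful}, and independently by McCleerey and Xiao \cite{MX}. It yields, for instance, a proof that a smooth curve with ample normal bundle has big class. In the intermediate range nef classes need not be pseudoeffective, as Debarre, Ein, Lazarsfeld and Voisin showed in \cite{DELV}, but the conjecture seems to have been open for every such pair $(n,k)$.

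Our main result settles all of these cases.

\begin{theoremalpha}\label{A}
Let $E$ be any elliptic curve over an algebraically closed field, let $X=E^n$, and assume that $2\le k\le n-2$. There is an effective cycle $\Gamma$ of codimension $k$ on $X$, whose components are abelian subvarieties, such that
\[ \Gamma\cdot Z \ \ge \ \mult_x Z \]
for every subvariety $Z\subseteq X$ of dimension $k$ and every $x\in Z$, and whose class lies on the boundary of $\Nef^k(X)$.
\end{theoremalpha}

\noi Thus for $1\le k\le n-1$ the criterion holds on all smooth $n$-folds if and only if $k=1$ or $k=n-1$. Since $\Gamma$ can be moved into general position by translation, one cannot repair the conjecture by assuming that $\alpha$ is effective, or even basepoint free in the sense of \cite{FL}. There are also counterexamples on simply connected varieties, on simple abelian varieties, and on varieties of general type: see \S\ref{compl}.

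On an abelian variety $\eps(\alpha;x)$ is independent of $x$, and we denote it by $\eps(\alpha)$. The difficulty in Theorem \ref{A} is to control all subvarieties at once. We do this by showing that, up to a constant, only the abelian ones matter.

\begin{theoremalpha}\label{B}
Let $X=E^n$, where $E$ is an elliptic curve that is not supersingular. There is a constant $c>0$ such that for every product $\alpha=D_1\cdots D_k$ of nef $\R$-divisor classes on $X$, with $1\le k\le n$, one has
\[ c\cdot\inf_B\, (\alpha\cdot B) \ \le \ \eps(\alpha) \ \le \ \inf_B\, (\alpha\cdot B), \]
where $B$ runs over the abelian subvarieties of dimension $k$.
\end{theoremalpha}

\noi A version valid for all $E$, and sufficient for Theorem \ref{A}, appears as Theorem \ref{compare}. For divisors, the idea that small Seshadri constants are accounted for by abelian subvarieties goes back to Nakamaye \cite{Nak}, and Bauer and Schulz \cite{BS} obtained exact formulas on $E\times E$ when $E$ has no complex multiplication.

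Theorem \ref{B} turns the positivity of a Seshadri constant into a question of Diophantine approximation. When $E$ has complex multiplication, this lets us say how often the criterion fails.

\begin{theoremalpha}\label{Cthm}
Let $E$ be a complex elliptic curve with complex multiplication, let $X=E^n$, and assume that $2\le k\le n-2$.
\begin{itemize}
\item[(i).] The classes with $\eps(\alpha)>0$ are dense in the boundary of $\Nef^k(X)$, and so are the classes with $\eps(\alpha)=0$.
\item[(ii).] If $n\ge 5$, then $\eps(\alpha)>0$ for almost every $\alpha$ on the boundary.
\item[(iii).] If $n=4$, then $\eps(\alpha)=0$ for almost every $\alpha$ on the boundary.
\end{itemize}
\end{theoremalpha}

\noi The measure in question is the Hausdorff measure of dimension $\dim N^k(X)-1$.

The proof of Theorem \ref{B} has two steps. An inequality of Gurvits \cite{Gur} replaces a product of divisors by a power of a single one, which depends on the subvariety being tested. Minkowski's theorem on successive minima then treats all such powers uniformly. For Theorem \ref{A} we multiply an irrational nef class by its Galois conjugate. The result is integral, so its degrees on abelian subvarieties, if positive, are at least one. As for Theorem \ref{Cthm}, it rests on the description of $\Nef^k(X)$ in \cite{DELV}. The difference between (ii) and (iii) comes from the fact that $k(n-k)\ge n$ in the given range, with equality only for $(n,k)=(4,2)$.

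The paper is arranged as follows. In \S\ref{general} we collect two inequalities that hold on any variety. Powers of elliptic curves are studied in \S\ref{powers}, which contains the proof of Theorem \ref{B}. The cycle $\Gamma$ is constructed in \S\ref{counter}, and Theorem \ref{Cthm} is proved in \S\ref{bdry}. Further examples are given in \S\ref{compl}, and a few questions in \S\ref{questions}.

\section{Products of divisors and multiplicities}\label{general}

In this section $X$ is any smooth projective variety, and $Z\subseteq X$ is a subvariety of dimension $k\ge1$. Subvarieties are always reduced and irreducible. We use freely Kleiman's theorem that a product of $k$ nef divisor classes has nonnegative degree on $Z$. In particular, this degree can only increase when a nef class is added to one of the factors.

\subsection*{Multiplicities}
All our lower bounds come from the following standard remark.

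\begin{lemma}\label{free}
If $L$ is an ample and globally generated line bundle on $X$, then $L^k\cdot Z\ge\mult_xZ$ for every $x\in Z$.
\end{lemma}

\begin{proof}
The morphism defined by $|L|$ is finite, so $k$ general members of $|L|$ through $x$ meet $Z$ in a finite set. The contribution of $x$ to $L^k\cdot Z$ is the multiplicity of the ideal of $\mathcal O_{Z,x}$ generated by their equations. This is at least the multiplicity of the maximal ideal, and the other points contribute positively.
\end{proof}

\subsection*{From products to powers}
The next statement is the intersection-theoretic form of Gurvits's capacity inequality for mixed volumes \cite{Gur}. We include the short proof.

\begin{proposition}\label{capacity}
Let $D_1,\dots,D_k$ be ample $\R$-divisor classes on $X$. There are positive real numbers $t_1,\dots,t_k$, depending on $Z$, such that
\[ (t_1D_1+\dots+t_kD_k)^k\cdot Z \ \le \ k^k\, t_1\cdots t_k\, (D_1\cdots D_k\cdot Z). \]
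\end{proposition}

\begin{proof}
We choose the $t_m$ one at a time, starting with $t_1=1$. Put
\[ A_m \ = \ t_1D_1+\dots+t_mD_m \ \ , \ \ b_m \ = \ A_m^m\cdot D_{m+1}\cdots D_k\cdot Z. \]
Suppose that $m\ge2$ and that $A_{m-1}$ has been defined. The positive numbers
\[ a_i \ = \ A_{m-1}^{m-i}\cdot D_m^i\cdot D_{m+1}\cdots D_k\cdot Z \qquad (0\le i\le m) \]
form a log-concave sequence, by the Khovanskii--Teissier inequalities, which hold in any characteristic \cite[\S1.6]{PAG}. Hence $a_i\le a_0(a_1/a_0)^i$. Note that $a_1=b_{m-1}$, and take $t_m=a_0/((m-1)a_1)$. Then
\[ b_m \ = \ \sum_i\binom mi t_m^i\,a_i \ \le \ a_0\Big(1+\frac{t_ma_1}{a_0}\Big)^m \ = \ \frac{m^m}{(m-1)^{m-1}}\ t_m\, b_{m-1}. \]
Multiplying these inequalities gives $b_k\le k^k\,t_1\cdots t_k\,b_1$.
\end{proof}

\section{Powers of an elliptic curve}\label{powers}

We now prove Theorem \ref{B}. Throughout this section $E$ is an elliptic curve over an algebraically closed field, $X=E^n$, and $1\le k\le n$.

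Fix a subring $\oo\subseteq\End(E)$ which is either $\Z$ or an order in an imaginary quadratic field. Let $K$ be its field of fractions, and identify $\F=\oo\otimes\R$ with $\R$ or $\C$. We set $r=\dim_\R\F$. An element $a\in\oo$ has degree $|a|^2$ as an endomorphism of $E$. An $n\times m$ matrix $\Phi$ over $\oo$ defines both a linear map $\F^m\to\F^n$ and a homomorphism $E^m\to E^n$, and we denote these again by $\Phi$.

\subsection*{Divisors and Hermitian forms}
A linear form $\ell$ on $\F^n$ with coefficients in $\oo$ gives a homomorphism $X\to E$. Let $[\ell]\in N^1(X)$ be the pull-back of the class of a point. When $\F=\R$, a Hermitian form means a real quadratic form. The following dictionary is well known.

\begin{lemma}\label{dict}
There is a unique linear map $h\mapsto D_h$ from Hermitian forms on $\F^n$ to $N^1(X)$ such that $D_{|\ell|^2}=[\ell]$ whenever $\ell$ has coefficients in $\oo$. It has the following properties.
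\begin{itemize}
\item[(a).] $\Phi^*D_h=D_{h\circ\Phi}$ for every $n\times m$ matrix $\Phi$ over $\oo$.
\item[(b).] $D_h$ is nef if $h$ is semipositive, and ample if $h$ is positive definite.
\item[(c).] $D_{|\ell_1|^2}\cdots D_{|\ell_n|^2}=|\det(\ell_1,\dots,\ell_n)|^2$ for all linear forms $\ell_i$ on $\F^n$.
\item[(d).] $D_h^n=n!\,\det h$.
\end{itemize}
\end{lemma}

\begin{proof}
By the theorem of the cube, $\ell\mapsto[\ell]$ is a quadratic function, and $[a\ell]=|a|^2[\ell]$ for $a\in\oo$. It extends to a real quadratic function of $\ell\in(\F^n)^*$ which satisfies the same identity for all $a\in\F$. Such a function depends linearly on the form $|\ell|^2$. As these forms span all Hermitian forms, we obtain existence, uniqueness and (a). By density, $D_{|\ell|^2}$ is nef and has square zero for every $\ell$. This gives (b), since the class attached to $\sum|x_i|^2$ is ample.

As a function of $\ell_i$, the left side of (c) is a semipositive Hermitian form which vanishes at each $\ell_j$ with $j\ne i$. It is therefore unchanged when a multiple of $\ell_j$ is added to $\ell_i$. Since it is symmetric and takes the value $1$ on the coordinate forms, (c) follows by row reduction. Finally, (c) implies (d) for $h=\sum_{i=1}^n|\ell_i|^2$, and both sides of (d) are polynomials in $h$.
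\end{proof}

We write
\[ h_0 \ = \ |x_1|^2+\dots+|x_n|^2 \ \ , \ \ \theta \ = \ D_{h_0}, \]
and we measure degrees with respect to $\theta$. Observe that $2\theta$ is the class of an ample and globally generated line bundle.

Call a subspace $P\subseteq\F^n$ \emph{rational} if it is defined over $K$. Suppose that $P$ is a rational $k$-plane, choose a basis $v_1,\dots,v_k\in\oo^n$ of $P$, and let $\Phi$ be the matrix with these columns. Then $\Phi$ is an isogeny from $E^k$ onto an abelian subvariety $B_P\subseteq X$ which depends only on $P$. If $e$ is the degree of this isogeny, Lemma \ref{dict} shows that $e\,(D_h^k\cdot B_P)=k!\,\det(h\circ\Phi)$. Consequently
\begin{equation}\label{detP}
D_h^k\cdot B_P \ = \ \det(h|_P)\cdot\deg B_P,
\end{equation}
where $h|_P$ denotes the matrix of $h$ in an $h_0$-orthonormal basis of $P$. When $h$ is semipositive, Hadamard's inequality also gives
\begin{equation}\label{had}
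D_h^k\cdot B_P \ \le \ k!\ h(v_1)\cdots h(v_k).
\end{equation}

\subsection*{Powers of an ample class}
We need Minkowski's theorem in the following form.

\begin{lemma}\label{mink}
Let $h$ be positive definite, and let $P\subseteq\F^n$ be a rational subspace of dimension $m$. Then $P$ has a basis $v_1,\dots,v_m\in\oo^n$ such that
\[ h(v_1)\cdots h(v_m) \ \le \ C_n\cdot \vol_h\big(P/(P\cap\oo^n)\big)^{2/r}, \]
where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $\mu_1\le\dots\le\mu_{rm}$ be the successive minima of $h$ on the lattice $P\cap\oo^n$, attained at $\R$-independent vectors $w_1,\dots,w_{rm}$. By Minkowski's second theorem \cite[Chapter VIII]{Cas}, the product of the $\mu_j$ is at most a constant times the square of the covolume. If $v_1,\dots,v_{i-1}$ have been chosen, their $\F$-span has real dimension $r(i-1)$, so it omits one of $w_1,\dots,w_{r(i-1)+1}$. Take this vector to be $v_i$. Then $h(v_i)^r\le\mu_{r(i-1)+1}\cdots\mu_{ri}$, and the lemma follows.
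\end{proof}

\begin{proposition}\label{power}
There is a constant $c_0>0$, depending only on $n$ and $\oo$, with the following property. For every positive definite form $h$ there is a rational $k$-plane $P$ such that
\[ \eps(D_h^k) \ \ge \ c_0\,(D_h^k\cdot B_P). \]
\end{proposition}

\begin{proof}
The covolume of $\oo^n$ with respect to $h$ is a fixed multiple of $(\det h)^{r/2}$. So Lemma \ref{mink} provides a basis $v_1,\dots,v_n\in\oo^n$ of $\F^n$ for which the numbers $\lambda_i=h(v_i)$ satisfy
\[ \lambda_1\cdots\lambda_n \ \le \ C\det h, \]
with $C$ depending only on $n$ and $\oo$. Order the basis so that $\lambda_1\le\dots\le\lambda_n$, and let $P$ be the span of $v_1,\dots,v_k$.

Let $\Phi$ be the matrix with columns $v_1,\dots,v_n$, and put $\delta=\det\Phi$ and $g=h\circ\Phi$. The diagonal entries of $g$ are the $\lambda_i$, and $|\delta|\ge1$ because $\delta$ is a nonzero element of $\oo$. By Hadamard's inequality,
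\[ \det h \ \le \ |\delta|^2\det h \ = \ \det g \ \le \ \lambda_1\cdots\lambda_n \ \le \ C\det h. \]
It follows first that $|\delta|^2\le C$. It follows also that the eigenvalues of $g$ relative to $\sum\lambda_i|x_i|^2$ have product at least $1/C$. As their sum is $n$, each of them is at least $1/(Cn^{n-1})$.

Now let $\Psi$ be the adjugate of $\Phi$, with rows $\ell_1,\dots,\ell_n$. Since $\Phi\Psi=\delta\cdot\mathrm{Id}$, the map $\Psi:X\to X$ is an isogeny, and
\[ h \ = \ |\delta|^{-2}\,g\circ\Psi \ \ge \ c_1\sum_i\lambda_i|\ell_i|^2 \ \ , \ \ \text{where}\ \ c_1 \ = \ \frac1{C^2n^{n-1}}. \]
The classes $[\ell_i]$ are nef, they have square zero, and their sum is $\Psi^*\theta$. Moreover any product of $k$ of the $\lambda_i$ with distinct indices is at least $\lambda_1\cdots\lambda_k$. Hence for every $k$-dimensional subvariety $Z$ and every $x\in Z$,
\begin{align*}
D_h^k\cdot Z \ &\ge \ c_1^k\,\Big(\sum_i\lambda_i[\ell_i]\Big)^k\cdot Z\\
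&\ge \ c_1^k\,\lambda_1\cdots\lambda_k\,\big((\Psi^*\theta)^k\cdot Z\big)\\
&\ge \ (c_1/2)^k\,\lambda_1\cdots\lambda_k\,\mult_xZ.
\end{align*}
In the last step we applied Lemma \ref{free} to $2\Psi^*\theta$. It remains to note that $D_h^k\cdot B_P\le k!\,\lambda_1\cdots\lambda_k$ by \eqref{had}.
\end{proof}

\subsection*{Products of nef classes}
Given $\alpha\in\Nef^k(X)$, set
\[ m(\alpha) \ = \ \inf_P\ (\alpha\cdot B_P), \]
where $P$ runs over the rational $k$-planes.

\begin{theorem}\label{compare}
There is a constant $c>0$, depending only on $n$ and $\oo$, such that
\[ c\cdot m(\alpha) \ \le \ \eps(\alpha) \ \le \ m(\alpha) \]
whenever $\alpha=D_{h_1}\cdots D_{h_k}$ with $h_1,\dots,h_k$ semipositive.
\end{theorem}

\begin{proof}
The second inequality holds because the $B_P$ are smooth. For the first, fix a $k$-dimensional subvariety $Z$, a point $x\in Z$, and a number $\eta>0$. Apply Proposition \ref{capacity} to the ample classes $D_i=D_{h_i}+\eta\theta$. The resulting combination $\sum t_iD_i$ equals $D_h$ for a positive definite form $h$. Let $P$ be the plane that Proposition \ref{power} attaches to $h$. Keeping only one term of the multinomial expansion, we find
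\[ D_h^k\cdot B_P \ \ge \ k!\,t_1\cdots t_k\,(D_1\cdots D_k\cdot B_P) \ \ge \ k!\,t_1\cdots t_k\,m(\alpha). \]
Therefore
\[ k^k\,t_1\cdots t_k\,(D_1\cdots D_k\cdot Z) \ \ge \ D_h^k\cdot Z \ \ge \ c_0\,k!\,t_1\cdots t_k\,m(\alpha)\mult_xZ. \]
Cancel $t_1\cdots t_k$ and let $\eta\to0$. This gives $\eps(\alpha)\ge c_0\,k!\,k^{-k}\,m(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
As $E$ is not supersingular, we may take $\oo=\End(E)$. Then every class in $N^1(X)$ has the form $D_h$, since $N^1(X)$ is the space of elements of $\End(X)\otimes\R$ fixed by the Rosati involution \cite[\S\S20--21]{Mum}. If $D_h$ is nef, then $h(v)=\deg v^*D_h\ge0$ for all $v\in\oo^n$, so $h$ is semipositive. Thus Theorem \ref{compare} applies, and it suffices to observe that $\eps(\alpha)\le\inf_B(\alpha\cdot B)\le m(\alpha)$.
\end{proof}

\section{An effective counterexample}\label{counter}

This section contains the proof of Theorem \ref{A}. The curve $E$ is arbitrary, $2\le k\le n-2$, and we take $\oo=\Z$. Thus we are working with quadratic forms on $\R^n$.

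If a number or a form is defined over $\Q(\sqrt2)$, a prime will denote its Galois conjugate. Put
\[ u_1 \ = \ x_1-\sqrt2\,x_2 \ \ , \ \ u_2 \ = \ x_3-\sqrt2\,x_4 \ \ , \ \ q \ = \ \sum_{i=k+3}^n x_i^2, \]
the last sum being empty when $k=n-2$. The form $h=u_1^2+u_2^2+q$ and its conjugate $h'$ are semipositive, so
\begin{equation}\label{alpha}
\alpha_0 \ = \ D_h\cdot D_{h'}\cdot\theta^{k-2}
\end{equation}
is a nef class of codimension $k$.

\subsection*{Degrees on abelian subvarieties}
We first check that these degrees can be very small compared with $\deg B_P$, but never smaller than one.

\begin{lemma}\label{onbdry}
The class $\alpha_0$ lies on the boundary of $\Nef^k(X)$.
\end{lemma}

\begin{proof}
Let $(a,b)$ be an integer solution of $a^2-2b^2=1$. As $a$ and $b$ are coprime, the homomorphism
\[ \Phi:E^k\to X \ \ , \ \ (z_1,\dots,z_k)\mapsto(az_1,\,bz_1,\,az_2,\,bz_2,\,z_3,\dots,z_k,\,0,\dots,0) \]
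is an embedding. Call its image $B$. We have
\[ h\circ\Phi \ = \ (a-\sqrt2\,b)^2(z_1^2+z_2^2) \ \ , \ \ h'\circ\Phi \ = \ (a+\sqrt2\,b)^2(z_1^2+z_2^2), \]
while $h_0\circ\Phi=(a^2+b^2)(z_1^2+z_2^2)+z_3^2+\dots+z_k^2$. By Lemma \ref{dict},
\[ \alpha_0\cdot B \ = \ 2\,(k-2)! \ \ , \ \ \theta^k\cdot B \ = \ k!\,(a^2+b^2)^2. \]
Pell's equation has infinitely many solutions, so $\alpha_0-\eta\,\theta^k$ is not nef for any $\eta>0$.
\end{proof}

\begin{lemma}\label{atleastone}
For every rational $k$-plane $P\subseteq\R^n$, the number $\alpha_0\cdot B_P$ is a positive integer.
\end{lemma}

\begin{proof}
Write $h=p_1+\sqrt2\,p_2$, where
\[ p_1 \ = \ x_1^2+2x_2^2+x_3^2+2x_4^2+q \ \ , \ \ p_2 \ = \ -2x_1x_2-2x_3x_4. \]
These forms are integer combinations of the $x_i^2$ and the $(x_i+x_j)^2$, so $D_{p_1}$ and $D_{p_2}$ are classes of line bundles. Since
\[ \alpha_0 \ = \ (D_{p_1}^2-2D_{p_2}^2)\cdot\theta^{k-2}, \]
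the number in question is an integer.

For positivity, put $M=h|_P$ and $N=h'|_P$. Apply \eqref{detP} to $h_0+sh+th'$ and compare the coefficients of $st$. This gives
\[ k(k-1)\,(\alpha_0\cdot B_P) \ = \ \big(\tr M\cdot\tr N-\tr MN\big)\deg B_P. \]
If we write $M=\sum y_i\,{}^t\!y_i$ and $N=\sum w_j\,{}^t\!w_j$ with nonzero vectors $y_i$ and $w_j$, then the expression in parentheses equals $\sum_{i,j}|y_i\wedge w_j|^2$. It is therefore positive unless $M=0$, or $N=0$, or $M+N$ has rank one.

The kernel of $h+h'$ is the coordinate subspace on which only $x_5,\dots,x_{k+2}$ may be nonzero. It has dimension $k-2$, so $M+N$ has rank at least two. On the other hand $P$ is defined over $\Q$, so $h$ vanishes on $P$ if and only if $h'$ does. Hence neither $M$ nor $N$ is zero, and we are done.
\end{proof}

\subsection*{Effectivity}
Although its factors $D_h$ and $D_{h'}$ are irrational, $\alpha_0$ is represented by an effective $\Q$-cycle.

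\begin{lemma}\label{effective}
The class $\alpha_0$ is a linear combination, with positive rational coefficients, of classes of abelian subvarieties of codimension $k$.
\end{lemma}

\begin{proof}
If $\ell_1,\dots,\ell_k$ are integral linear forms, then $[\ell_1]\cdots[\ell_k]$ is the pull-back of the class of a point under a homomorphism $X\to E^k$. It is thus either zero or a positive integer multiple of the class of an abelian subvariety. So it is enough to express $\alpha_0$ as a nonnegative rational combination of such products.

Put $p=u_1^2+u_2^2$. Then
\[ D_h\cdot D_{h'} \ = \ D_p\cdot D_{p'}\,+\,D_{p+p'}\cdot D_q\,+\,D_q^2, \]
and each of $p+p'$, $q$ and $h_0$ is a nonnegative integer combination of the $x_i^2$. Only the term $D_p\cdot D_{p'}$ requires an argument.

For $j\in\Z/8\Z$, consider the form
\[ g_j \ = \ \big(\cos\tfrac{j\pi}8\cdot u_1+\sin\tfrac{j\pi}8\cdot u_2\big)^2. \]
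It is defined over $\Q(\sqrt2)$, and we have
\begin{align*}
2g_j \ &= \ p\,+\,\cos\tfrac{j\pi}4\cdot(u_1^2-u_2^2)\,+\,\sin\tfrac{j\pi}4\cdot 2u_1u_2,\\
2g_j' \ &= \ p'\,+\,\cos\tfrac{5j\pi}4\cdot(u_1'^2-u_2'^2)\,+\,\sin\tfrac{5j\pi}4\cdot 2u_1'u_2'.
\end{align*}
In particular $g_j'$ is also the square of a nonzero real linear form. The residues $0,\pm1,\pm5$ are distinct modulo $8$, so the orthogonality of characters yields
\[ \sum_{j\in\Z/8\Z}D_{g_j}\cdot D_{g_j'} \ = \ 2\,D_p\cdot D_{p'}. \]

Fix $j$. Having rank one, $g_j$ can be written as $\gamma\,(\ell_1+\sqrt2\,\ell_2)^2$, with $\gamma\in\Q(\sqrt2)$ and with $\ell_1,\ell_2$ integral linear forms. Both $\gamma$ and $\gamma'$ are positive. Applying Lemma \ref{dict}(c) on $E^2$, and pulling back by $(\ell_1,\ell_2):X\to E^2$, we get
\[ D_{g_j}\cdot D_{g_j'} \ = \ 8\,\gamma\gamma'\,[\ell_1]\cdot[\ell_2]. \]
As $\gamma\gamma'$ is a positive rational number, this completes the proof.
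\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Lemma \ref{atleastone} shows that $m(\alpha_0)\ge1$, and so $\eps(\alpha_0)>0$ by Theorem \ref{compare}. By Lemma \ref{effective}, a sufficiently large and divisible multiple of $\alpha_0$ is the class of a sum $\Gamma$ of abelian subvarieties with $\eps(\Gamma)\ge1$. This class lies on the boundary of the nef cone by Lemma \ref{onbdry}.
\end{proof}

\section{The boundary of the nef cone in the CM case}\label{bdry}

We turn to Theorem \ref{Cthm}. In this section $E$ is a complex elliptic curve with complex multiplication, $\oo=\End(E)$, and $2\le k\le n-2$. Write $E=\C/\Lambda$ with $1\in\Lambda$, so that $\oo$ is a subgroup of finite index in $\Lambda$. Then $\F^n=\C^n$ is the tangent space of $X=E^n$, and $B_P=P/(P\cap\Lambda^n)$. The class $D_h$ is represented by a fixed positive multiple of the constant $(1,1)$-form associated with $h$. We denote by $\G$ the Grassmannian of complex $k$-planes in $\C^n$.

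\subsection*{Nef classes as functions on the Grassmannian}
We represent classes on $X$ by translation-invariant forms. The following result is the basis for all that follows.

\begin{theorem}[{\cite[Theorem 2.1]{DELV}}]\label{delv}
The cone $\Nef^k(X)$ consists of all the real $(k,k)$-forms on $\C^n$ whose restriction to each $P\in\G$ is a nonnegative multiple of the volume form. In particular, $N^k(X)$ is the space of all real $(k,k)$-forms.
\end{theorem}

Given $\alpha\in N^k(X)$, define a smooth function $f_\alpha$ on $\G$ by
\[ \alpha|_P \ = \ f_\alpha(P)\cdot\theta^k|_P. \]
By the theorem, $\alpha$ is nef exactly when $f_\alpha\ge0$, and it lies on the boundary of the nef cone exactly when $\min f_\alpha=0$. For rational $P$ we have $\alpha\cdot B_P=f_\alpha(P)\deg B_P$.

Let $\pi_P$ be the orthogonal projection onto $P$, and equip $\G$ with the distance given by
\[ d(P,W)^2 \ = \ \tfrac12\tr\big((\pi_P-\pi_W)^2\big) \ = \ k-\tr(\pi_P\pi_W). \]
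Since $P\mapsto\pi_P$ is an embedding, $d$ is comparable to any Riemannian distance. For a Hermitian form $h$, the function attached to $k\,D_h\cdot\theta^{k-1}$ is $P\mapsto\tr(h|_P)$. So if $h_W(v)=|v-\pi_Wv|^2$, then the class
\[ \alpha_W \ = \ k\,D_{h_W}\cdot\theta^{k-1} \]
has $f_{\alpha_W}(P)=d(P,W)^2$. We put
\[ \mu(W) \ = \ m(\alpha_W) \ = \ \inf_{P\ \text{rational}}\ d(P,W)^2\cdot\deg B_P. \]
This is an upper semicontinuous function on $\G$. It measures how well $W$ can be approximated by rational subspaces, a problem studied by Schmidt \cite{Sch}.

\begin{proposition}\label{criterion}
Let $\alpha$ be a nef class such that $f_\alpha$ vanishes at a single point $W\in\G$, and has nondegenerate Hessian there. Then $\eps(\alpha)>0$ if and only if $\mu(W)>0$.
\end{proposition}

\begin{proof}
By compactness, $f_\alpha/f_{\alpha_W}$ is bounded between two positive constants $a$ and $b$ on $\G-\{W\}$. Hence $\alpha-a\alpha_W$ and $b\alpha_W-\alpha$ are nef, and
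\[ a\,\eps(\alpha_W) \ \le \ \eps(\alpha) \ \le \ b\,\eps(\alpha_W). \]
Now apply Theorem \ref{compare} to $\alpha_W$.
\end{proof}

\subsection*{Diophantine approximation}
The next step is to decide when $\mu(W)$ is positive. Part (b) below is the usual convergence argument of metric number theory, and part (c) follows Dani's method \cite{Dan}.

\begin{proposition}\label{dioph}
Let $\G^+=\{W\in\G\mid\mu(W)>0\}$.
\begin{itemize}
\item[(a).] Both $\G^+$ and its complement are dense in $\G$.
\item[(b).] If $n\ge5$, then $\G^+$ has full measure.
\item[(c).] If $n=4$, then $\G^+$ has measure zero.
\end{itemize}
\end{proposition}

\begin{proof}
(a). The complement of $\G^+$ contains the rational planes, which are dense. Consider next the class $\alpha_0$ of \eqref{alpha}. We view $h$ and $h'$ as Hermitian forms on $\C^n$ with the same matrices, which does not change $D_h$ and $D_{h'}$. The kernel $W_0$ of $h$ is a $k$-plane.

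Let $\Phi$ be a nonsingular $n\times n$ matrix over $\oo$, and put $W=\Phi^{-1}(W_0)$. Then $h\circ\Phi$ is bounded by a multiple of $h_W$, while $h'\circ\Phi$ and $h_0\circ\Phi$ are bounded by a multiple of $h_0$. So there is a constant $C$ such that for every rational $P$,
\[ C\,(\alpha_W\cdot B_P) \ \ge \ \Phi^*\alpha_0\cdot B_P \ \ge \ \alpha_0\cdot\Phi(B_P) \ \ge \ \eps(\alpha_0) \ > \ 0. \]
Thus $W\in\G^+$. These planes are dense, because $\GL_n(K)$ is dense in $\GL_n(\C)$.

(b). Let $s=k(n-k)$ be the complex dimension of $\G$. Then $s\ge2(n-2)>n$. If $P$ is rational, $\deg B_P$ is a fixed multiple of the Euclidean covolume of $P\cap\Lambda^n$, and $P\cap\oo^n$ has index at most $[\Lambda:\oo]^n$ in that lattice. By Lemma \ref{mink}, with $r=2$, the plane $P$ therefore has a basis $v_1,\dots,v_k\in\oo^n$ with $|v_1|^2\cdots|v_k|^2\le C\deg B_P$, where $C$ is independent of $P$. Consequently
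\[ \sum_{P\ \text{rational}}(\deg B_P)^{-s} \ \le \ C^s\Big(\sum_{0\ne v\in\oo^n}|v|^{-2s}\Big)^k, \]
and this is finite because $\oo^n$ has rank $2n<2s$.

The set where $\mu<\eta$ is covered by the balls of radius $(\eta/\deg B_P)^{1/2}$ about the rational planes $P$. Its measure is thus at most a constant times $\eta^s\sum(\deg B_P)^{-s}$. Letting $\eta\to0$ proves (b).

(c). Here $k=2$. The group $\SL_4(\oo)$ is a lattice in $\SL_4(\C)$ \cite{BHC}. By Moore's theorem \cite{Moo}, a noncompact closed subgroup of a connected simple Lie group with finite center acts ergodically on the quotient by a lattice. We apply this to
\[ a_t \ = \ \mathrm{diag}(e^t,e^t,e^{-t},e^{-t}). \]
It follows that for almost every $g\in\SL_4(\C)$, the matrices $a_tg\gamma$ with $t\ge0$ and $\gamma\in\SL_4(\oo)$ are dense in $\SL_4(\C)$.

Fix such a $g$, with rows $\ell_1,\dots,\ell_4$. Put
\[ h_+ \ = \ |\ell_1|^2+|\ell_2|^2 \ \ , \ \ h_- \ = \ |\ell_3|^2+|\ell_4|^2 \ \ , \ \ W \ = \ \ker h_+, \]
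so that $|a_tgv|^2=e^{2t}h_+(v)+e^{-2t}h_-(v)$. Given $\eta>0$, choose $t\ge0$ and $\gamma$ so that the first two columns of $a_tg\gamma$ have length less than $\eta$. Let $P$ be spanned by the first two columns of $\gamma$. Using \eqref{had}, and then $t\ge0$, we find
\begin{align*}
2\eta^4 \ &\ge \ (e^{2t}D_{h_+}+e^{-2t}D_{h_-})^2\cdot B_P\\
&\ge \ D_{h_+}\cdot(D_{h_+}+D_{h_-})\cdot B_P\\
&\ge \ c_g\,(\alpha_W\cdot B_P).
\end{align*}
Here $c_g>0$ depends only on $g$, since $h_+$ dominates a positive multiple of $h_W$ and $h_++h_-$ is positive definite. As $\eta$ was arbitrary, $\mu(W)=0$. Finally, $g\mapsto W$ is a submersion of $\SL_4(\C)$ onto $\G$, so this holds for almost every $W$.
\end{proof}

\subsection*{General boundary classes}
It remains to see that Proposition \ref{criterion} applies almost everywhere.

\begin{lemma}\label{generic}
Let $\Sigma\subseteq\G$ be a set of measure zero. For almost every $\alpha$ on the boundary of $\Nef^k(X)$, the function $f_\alpha$ has exactly one zero $W$, its Hessian at $W$ is nondegenerate, and $W\notin\Sigma$.
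\end{lemma}

\begin{proof}
Let $\rho=\dim N^k(X)$, and consider
\[ I \ = \ \big\{(\alpha,W)\in N^k(X)\times\G \ \big| \ f_\alpha(W)=0\ ,\ df_\alpha(W)=0\big\}. \]
The functions $f_\alpha$ include the constants, and also the coordinates $P\mapsto\tr(h|_P)$ of the embedding $P\mapsto\pi_P$. So for each $W$ the $1+\dim_\R\G$ linear conditions defining $I$ are independent. Thus $I$ is a vector bundle over $\G$, and its total space has dimension $\rho-1$.

The determinant of the Hessian at $W$ is a polynomial on the fiber over $W$, and it does not vanish at $\alpha_W$. By Fubini's theorem, the pairs $(\alpha,W)$ for which the Hessian is degenerate or $W\in\Sigma$ form a set of measure zero in $I$. The image of this set under the smooth map $I\to N^k(X)$ has $(\rho-1)$-dimensional Hausdorff measure zero. Now if $\alpha$ is nef and $f_\alpha(W)=0$, then $(\alpha,W)\in I$. Hence for almost every boundary class, all the zeros of $f_\alpha$ are nondegenerate and lie outside $\Sigma$.

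Each zero $W$ of $f_\alpha$ gives a supporting hyperplane $\{\beta\mid f_\beta(W)=0\}$ of the nef cone at $\alpha$. Distinct zeros give distinct hyperplanes, since $f_{\alpha_W}$ vanishes only at $W$. But the boundary of a convex set with nonempty interior is locally the graph of a convex function, so at almost every point it has only one supporting hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
By Proposition \ref{dioph} we may apply Lemma \ref{generic} with $\Sigma=\G-\G^+$ when $n\ge5$, and with $\Sigma=\G^+$ when $n=4$. Statements (ii) and (iii) then follow from Proposition \ref{criterion}.

For (i), let $\alpha$ be a boundary class and let $W$ be a zero of $f_\alpha$. Given a sequence $W_j\to W$, choose unitary matrices $U_j\to\mathrm{Id}$ with $U_j(W_j)=W$. By Theorem \ref{delv}, the forms
\[ \alpha_j \ = \ U_j^*\alpha+\tfrac1j\,\alpha_{W_j} \]
are nef classes, and they converge to $\alpha$. The function $f_{\alpha_j}$ vanishes exactly at $W_j$, with nondegenerate Hessian. So $\alpha_j$ lies on the boundary, and $\eps(\alpha_j)>0$ if and only if $W_j\in\G^+$. By Proposition \ref{dioph}(a) we can take all the $W_j$ inside $\G^+$, or all of them outside.
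\end{proof}

\section{Complements}\label{compl}

The examples so far contain many abelian subvarieties. We show here, working over $\C$, that this is not essential. In codimension two a single automorphism can take the place of Minkowski's theorem.

\begin{proposition}\label{auto}
Let $\varphi$ be an automorphism of a smooth projective variety $X$. Suppose that $D_+$ and $D_-$ are nef $\R$-divisor classes whose sum is ample, and that
\[ \varphi^*D_+ \ = \ \lambda\,D_+ \ \ , \ \ \varphi^*D_- \ = \ \lambda^{-1}D_- \]
for some $\lambda>1$. Then $\inf_x\eps(D_+\cdot D_-;x)>0$. If moreover $\dim X=4$, $D_+^2\ne0$ and $D_+^3=0$, then $D_+\cdot D_-$ lies on the boundary of $\Nef^2(X)$.
\end{proposition}

\begin{proof}
Put $A=D_++D_-$. By Lemma \ref{free} there is a constant $c>0$ such that $A^2\cdot Z\ge c\mult_xZ$ for all surfaces $Z$ and all $x\in Z$. The same inequality then holds for each of the classes
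\[ (\varphi^j)^*A \ = \ \lambda^jD_++\lambda^{-j}D_- \qquad (j\in\Z). \]
Given $t_1,t_2>0$, choose $j$ with $\lambda^j\le\sqrt{t_1/t_2}<\lambda^{j+1}$. Then the difference $t_1D_++t_2D_--\lambda^{-1}\sqrt{t_1t_2}\,(\varphi^j)^*A$ is nef, so
\[ (t_1D_++t_2D_-)^2\cdot Z \ \ge \ c\,\lambda^{-2}\,t_1t_2\,\mult_xZ. \]
Apply Proposition \ref{capacity} to $D_++\eta A$ and $D_-+\eta A$, and let $\eta\to0$. We obtain $\eps(D_+\cdot D_-;x)\ge c/(4\lambda^2)$.

Under the additional hypotheses, $D_+^2$ is a nonzero limit of effective real surface classes, and its product with $D_+\cdot D_-$ is zero. This proves the last statement.
\end{proof}

\begin{example}
Let $S$ be a Wehler K3 surface of Picard number two \cite{Weh}, \cite{Sil}. Its nef cone is spanned by two classes $e_\pm$ of square zero, which are multiplied by $(7+4\sqrt3)^{\pm1}$ under an automorphism. The proposition applies to the diagonal action on $S\times S$, with $D_\pm=\mathrm{pr}_1^*e_\pm+\mathrm{pr}_2^*e_\pm$. So the criterion fails on a simply connected fourfold.
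\end{example}

\begin{example}
Let $X$ be an abelian fourfold with $\End(X)=\Z[\sqrt2]$, and let $\varphi=1+\sqrt2$. The tangent space splits into two eigenspaces of dimension two, which are orthogonal for any polarization $A$. Accordingly $A=D_++D_-$, where $D_\pm$ are semipositive forms of rank two with $\varphi^*D_\pm=(1\pm\sqrt2)^2D_\pm$. They are real combinations of $A$ and $\varphi^*A$, so they lie in $N^1(X)$. Thus the criterion fails on a simple abelian variety.
\end{example}

\begin{remark}
Let $f:Y\to X$ be a finite surjective morphism of smooth projective varieties. For any subvariety $Z\subseteq Y$ one has $\mult_{f(y)}f_*Z\ge\mult_yZ$ \cite[Lemma 2.3]{Ful}, and hence $\eps(f^*\alpha;y)\ge\eps(\alpha;f(y))$. Moreover a class on $X$ is nef if its pull-back is, so $f^*$ takes boundary classes to boundary classes. Applying this to double covers of $E^n$ branched along smooth ample divisors, we get counterexamples of general type for all $2\le k\le n-2$.
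\end{remark}

\section{Questions}\label{questions}

We conclude with two problems that our methods leave open.

\subsection*{Arbitrary nef classes}
Proposition \ref{capacity} uses in an essential way that the class under study is a product of divisors. On the other hand, the conclusion of Theorem \ref{B} makes sense in general.

\begin{problem}
Let $\alpha$ be any nef class of codimension $k$ on $E^n$, and suppose that its degrees on the $k$-dimensional abelian subvarieties are bounded away from zero. Is $\eps(\alpha)$ positive?
\end{problem}

\noi The answer is affirmative for the classes appearing in Proposition \ref{criterion}.

\subsection*{Other abelian varieties}
Each abelian variety in our examples has infinitely many automorphisms fixing the origin, and it is natural to ask whether some such hypothesis is needed.

\begin{problem}
On which abelian varieties does Seshadri's criterion hold in every codimension?
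\end{problem}

\end{document}
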